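\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Quantum-limited monitoring and phase locking\\
of a single trapped ion at any photon detection efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that the oscillation of a single trapped ion can be followed in
real time at the standard quantum limit (SQL), however little of its fluorescence is
detected. The ion is kept dark and fluoresces only when a weak probe, nulled close to the
estimated trajectory, transfers it to a bright state. We solve for the tracking error,
including back-action and the recoil of the lost photons. Without cooling or feedback
forces, a Ba$^+$ ion observed with 1\% efficiency is resolved to 1.4 times the SQL,
whereas linear detection of the scattered light cannot go below 2.2. If the ion is
recooled after each of the rare bright events, both the resolution and the added noise
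approach the SQL for any nonzero detection efficiency. The same methods lock the phase of
the motion with a residual error below the SQL over the full bandwidth.
\end{abstract}
\maketitle

Feedback can steer a moving body only as well as its trajectory is known. For a quantum
oscillator this knowledge is limited, because a position measurement changes the momentum
and the change later reappears as a displacement~\cite{Braginsky,WisemanBook}. When both
quadratures are followed, the error cannot fall below the ground state width
$\Delta x_{SQL}=\sqrt{\hbar/2M\omega_0}$ of an oscillator with mass $M$ and frequency
$\omega_0$. To reach this standard quantum limit (SQL) by scattering light, one normally
has to detect nearly every photon. A lost photon delivers its recoil but not its
information.

Membranes and levitated particles now come close to this ideal~\cite{Rossi,Magrini}, while
single ions in free space do not. Bushev \emph{et al.}~\cite{Bushev13} monitored a Ba$^+$
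ion interferometrically with a shot-noise resolution of $4\Delta x_{SQL}$. They locked one
eighth of its motional energy to a reference and detected the locked line with
$0.3\Delta x_{SQL}$ resolution in a 1~Hz band. Later experiments reached single-phonon
sensitivity after long averaging~\cite{Cerchiari} and real-time feedback cooling to 15
phonons~\cite{Dang}. Pulsed sequences sense displacements below the
SQL~\cite{Burd,Wolf}, but need a freshly prepared state for every shot. In theory, a linear
detector of quantum efficiency $\eta$ leaves an error
$\eta^{-1/4}\Delta x_{SQL}$~\cite{Doherty,Magrini}. Steering the measured quadrature does
not shrink the area of the error ellipse~\cite{Sabbagh}, and at fixed probe strength the
lost light limits force sensing under every control strategy~\cite{Roda}.

In this letter we overcome the efficiency limit by making the scattering conditional on
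the outcome of a recoil-free probe. We first give a monitor that needs neither cooling nor
feedback forces and derive its error in closed form, Eq.~(\ref{law}). We then give a
version that approaches the SQL at any detection efficiency, Eq.~(\ref{any}). The closest
earlier proposal counts phonons by shelving an ancilla ion, with the read-out recoil
remaining as a noise source~\cite{Ilias}. Recoil has been avoided with a protected mode of
a three-ion crystal~\cite{Hou}. We also borrow internal-state probes of a quadrature and
conditional displacements~\cite{Fluhmann,deNeeve}, the use of recoil-free dark
outcomes~\cite{Eschner}, and probing close to a null, as in the Kennedy
receiver~\cite{Kennedy} and in MINFLUX microscopy~\cite{Balzarotti}.

We write the position as $x=\Delta x_{SQL}(X\cos\omega_0t+P\sin\omega_0t)$, with
$[X,P]=2i$. A monitor forms estimates $\tilde X,\tilde P$ from its past record and leaves
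the errors $u=X-\tilde X$ and $v=P-\tilde P$. Its first figure of merit is
\begin{equation}\label{V}
V=\tfrac12\langle u^2+v^2\rangle\geq1~,
\end{equation}
where the brackets include the average over records. The r.m.s.\ position error over a
trap period is $\sqrt V\Delta x_{SQL}$. Unlike a shot-noise resolution, it contains
zero-point motion, back-action and filter lag.

Cooling alone can make $V$ small. We therefore also demand that the monitor exert no
friction, and ask how well it reveals a weak force. Let the mean estimate approach the
mean of the ion at a rate $\lambda$, and let its increments be white, with variance $D$
per quadrature and unit time. Dividing the spectrum $D/\Omega^2$ by the squared response
$\lambda^2/(\lambda^2+\Omega^2)$ gives the noise added to the undisturbed trajectory at a
detuning $\Omega$ from resonance,
\begin{equation}\label{S}
S(\Omega)=\frac{D}{\Omega^2}+\frac{D}{\lambda^2}~.
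\end{equation}
At $\Omega=\lambda$ this exceeds the SQL spectrum $2/|\Omega|$ by the factor
$D/\lambda\equiv\eta^{-1/2}$, our second figure of merit. For a Kalman-filtered linear
detector with uncorrelated imprecision and back-action spectra $S_x$ and $S_F$, this is
the usual efficiency $\eta=\hbar^2/4S_xS_F$, and $V=\eta^{-1/2}$~\cite{Doherty,Magrini}.
The damping rate $\gamma=2\pi\times380$~Hz, excursion of 51~nm and one-sided noise floor
$S_{SN}=1.0$~nm$^2$/Hz of Ref.~\cite{Bushev13} correspond to
$\eta=\Delta x_{SQL}^4/\gamma\langle x^2\rangle S_{SN}\approx2\times10^{-4}$.

For a benchmark that covers ideal optics as well, we follow the scattering theory of
Ref.~\cite{Tebbenjohanns}. A photon emitted with direction cosine $n$ to the trap axis
multiplies the wave function by $f(x)e^{-iknx}$, where $f$ is the illuminating amplitude.
In the linear regime $f'/f=k(\beta_1+i\beta_2)$ is constant. The photon carries a Fisher
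information of at most $4k^2[\beta_1^2+(\beta_2-n)^2]$ about $x$. The average photon adds
$\hbar^2k^2(\beta_1^2+\beta_2^2+\xi)$ to the momentum variance, where $\xi$ is the mean of
$n^2$. Now $1/S_x$ is at most the detected information rate, and
$(|\beta_2|+1)^2\leq(\beta_2^2+\xi)(1+1/\xi)$. If a fraction $\epsilon$ of the photons is
counted, isotropic emission ($\xi=1/3$) therefore gives
\begin{equation}\label{bound}
\eta\leq(1+1/\xi)\,\epsilon=4\epsilon~,\qquad \sqrt V\geq(4\epsilon)^{-1/4}~.
\end{equation}

Our set-up uses a $^{138}$Ba$^+$ ion stored in its dark $D_{5/2}$ level. Each cycle starts
with a pulse on the 1762~nm transition to the bright $S_{1/2}$ level. In the Lamb-Dicke
and rotating-wave approximations, tones on the carrier and the two first sidebands
generate~\cite{Leibfried}
\begin{equation}\label{U}
U=\exp[-iq(L\sigma_++L^\dagger\sigma_-)]~.
\end{equation}
Here $\sigma_+$ takes the dark to the bright state, $q$ is the pulse strength, and $L$ is
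any chosen linear combination of $X$, $P$ and a constant. The 493~nm and 650~nm beams are
then switched on. A dark ion scatters nothing. A bright ion scatters until the first
photon is counted, an event we call a click, and is then returned to $D_{5/2}$. We take
the read-out window long enough that missed clicks are negligible.

The read-out beams are perpendicular to the monitored mode. The scattering rate is then
independent of its motion, and only the emission recoil acts on it. Each photon displaces
the mode by $2k\Delta x_{SQL}n$ in phase space, with zero mean. Starting the read-out at a
random phase of the oscillation makes the direction uniform. A click takes $1/\epsilon$
photons on average. By Wald's identity, their total recoil is an isotropic random
displacement, independent of the motional state, with variance
\begin{equation}\label{r}
r^2=2\xi(k\Delta x_{SQL})^2/\epsilon
\end{equation}
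per quadrature. For Ba$^+$ the emission is isotropic, and $\Delta x_{SQL}=6$~nm at 1~MHz.
The 27\% of decays that emit at 650~nm~\cite{Arnold} raise Eq.~(\ref{r}) by 21\%, so that
$r^2=4.7\times10^{-3}/\epsilon$.

The dark outcome applies $\cos(q\sqrt{L^\dagger L})\simeq1-q^2L^\dagger L/2$ to the
motion, and the bright outcome applies $-iqL$ to leading order. We take the usual weak
measurement limit $q\to0$ at fixed $\kappa t$, where $\kappa$ is $q^2$ times the
repetition rate of the probe. Each probe then contributes~\cite{WisemanBook}
\begin{equation}\label{master}
\frac{d\langle O\rangle}{dt}=\kappa\,\overline{\left\langle L^\dagger O'L
-\tfrac12\{L^\dagger L,O\}\right\rangle}
\end{equation}
to the evolution of an observable $O$. Here $O'$ is $O$ after everything that a click
triggers, averaged over the recoil. The bar averages over a random setting $s$ of the
probe, drawn anew in each cycle. We solve Eq.~(\ref{master}) without assuming that the
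state is Gaussian.

In the first scheme we alternate between the probes $L=u+sd$ and $L=v+sd$, with $s=\pm1$.
The carrier tone thus places a null of the bright probability at a distance $d$ from the
current estimate. After a click of the first probe we replace $\tilde X$ by
$\tilde X+gs$, and likewise for the second. No force is applied to the ion. Since $L$ is
Hermitian, the bracket in Eq.~(\ref{master}) equals $L(O'-O)L-\frac12[L,[L,O]]$. It
vanishes for $O=X$ and $O=P$, so there is no friction in any state.

The moments of the error obey closed equations. For the first probe, $O'-O$ is $-gs$ for
$O=u$, is $-2gsu+g^2+r^2$ for $O=u^2$, and is $r^2$ for $O=v^2$. We further use
$\overline{L^2}=u^2+d^2$, $\overline{sL^2}=2du$ and $[u,[u,v^2]]=-8$. The average over $s$
removes all third moments and leaves
\begin{align}
d\langle u\rangle/dt&=-\lambda\langle u\rangle~,\qquad\lambda=2\kappa gd~,\label{m1}\\
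d\langle u^2\rangle/dt&=-2\lambda\langle u^2\rangle+(g^2+r^2)\,w~,\label{m2}\\
d\langle v^2\rangle/dt&=4\kappa+r^2w~,\label{m3}
\end{align}
where $w=\kappa(\langle u^2\rangle+d^2)$ is the click rate. The term $4\kappa$ is the
Heisenberg back-action. Adding the same equations with $u$ and $v$ exchanged gives
\begin{equation}\label{Vdot}
\dot V/\kappa=4-4gdV+(g^2+2r^2)(V+d^2)~.
\end{equation}
For $4gd>g^2+2r^2$ the error relaxes from any initial value to a steady state with
$\langle u^2\rangle=\langle v^2\rangle=V$.

To find the best settings we put $y=V+d^2$. The steady state satisfies
\begin{align}
4&=4gdV-g^2y-2r^2y\nonumber\\
&\leq4V^2-4V^3/y-2r^2y\leq4V^2-4rV\sqrt{2V}~.\label{chain}
\end{align}
The first inequality is an equality for $g=2dV/y$, and the second for $y=V\sqrt{2V}/r$.
The smallest error is therefore the unique root $V>1$ of
\begin{equation}\label{law}
V-\frac1V=r\sqrt{2V}~.
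\end{equation}
This root exceeds $2r^2$, so $y>V$ and the required offset $d$ is real. Equation~(\ref{law})
is optimal over $g$ and $d$; we do not claim that it is optimal over all estimators.

The same settings determine the added noise. A step $gs$ of $\tilde X$ and the error just
after it have the correlation
$\kappa\,\overline{\langle L\,gs(u-gs)L\rangle}=\kappa g(2dV-gy)$ per unit time, which
vanishes at the optimal gain. By Eq.~(\ref{m1}) it remains zero later. Since the mean of
every later step is proportional to the error, the steps are uncorrelated. Thus
Eq.~(\ref{S}) holds with $D=\kappa g^2y$, and $\eta^{-1/2}=gy/2d=V$.

\begin{table}[t]
\caption{Calculated errors in units of $\Delta x_{SQL}$ for Ba$^+$ at 1~MHz, without
technical noise. The linear bound is Eq.~(\ref{bound}). The other columns refer to the
first scheme: its resolution and efficiency from Eq.~(\ref{law}), and the limiting error
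of the locked phase quadrature. A detection efficiency of 7\% has been reached with
Yb$^+$~\cite{Dang}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\epsilon$ & linear bound & $\sqrt V$ & $\eta$ & lock, $r$\\
\hline
0.1\% & 3.98 & 3.10 & 0.011 & 2.17\\
1\% & 2.24 & 1.36 & 0.29 & 0.69\\
3\% & 1.70 & 1.18 & 0.52 & 0.40\\
7\% & 1.37 & 1.11 & 0.67 & 0.26
\end{tabular}
\end{ruledtabular}
\end{table}

For small recoil Eq.~(\ref{law}) gives $V\simeq1+r/\sqrt2$. Approaching the SQL thus
requires only $\epsilon\gg(k\Delta x_{SQL})^2$, rather than $\epsilon\sim1$.
Table~\ref{tab} shows that at $\epsilon=1\%$ the quantum efficiency is 29\%, seven times
the bound for linear detection. For large recoil, however, $V\simeq2r^2$, and the
advantage is lost below $\epsilon\approx4\times10^{-4}$. The reason is that even a
minimum-uncertainty error produces clicks at a rate $w\geq\kappa$.

We now remove this restriction. Let $a=(X+iP)/2$, let
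$\tilde a=(\tilde X+i\tilde P)/2$, and put $b=a-\tilde a$. The second scheme uses only the
carrier and one sideband,
\begin{equation}\label{Lb}
L=b+sd~,\qquad s\in\{1,i,-1,-i\}~.
\end{equation}
An ion in the coherent state $|\tilde a\rangle$ now clicks at the rate $\kappa d^2$, which
can be made as small as we like. Each click triggers three actions. First, the ion is
observed with an ordinary interferometer such as that of Ref.~\cite{Bushev13}. Its linear
response gives an unbiased estimate $z$ of $\langle b\rangle$ in the state left by the
probe. The noise $\nu=\overline{|z|^2}$ for a vacuum input may be large, but it is finite
for every $\epsilon>0$. Second, $\tilde a$ is replaced by $\tilde a+z+gs$. Third, the ion
is sideband cooled and displaced into the coherent state at the new estimate, which erases
the read-out recoil. The probe by itself damps the motion. We cancel this damping with the
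step $gs$, adapting the feedback compensation of Ref.~\cite{Wiseman95}.

After a click, $b$ is in its vacuum, so $O'=0$ for $O=b$ and $O=b^\dagger b$. Averaging
over $s$ gives $\overline{L^\dagger L}=b^\dagger b+d^2$,
$\overline{sL^\dagger L}=db$ and $\overline{L^\dagger bL}=b^\dagger b^2+d^2b$. With an
external force that adds $F(t)$ to $\dot a$, Eq.~(\ref{master}) becomes
\begin{align}
d\langle b\rangle/dt&=F-\kappa(\tfrac12+d^2)\langle b\rangle
-\kappa\langle b^\dagger b^2\rangle~,\label{b}\\
d\langle\tilde a\rangle/dt&=\kappa\,\overline{\langle L^\dagger(b+gs)L\rangle}\nonumber\\
&=\kappa(d^2+gd)\langle b\rangle+\kappa\langle b^\dagger b^2\rangle~.\label{at}
\end{align}
For $g=1/2d$ the sum is $d\langle a\rangle/dt=F$. The mean motion is therefore that of a
free oscillator, for every state and every force. For $F=0$ the occupation
$N=\langle b^\dagger b\rangle$ obeys
\begin{equation}\label{N}
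\dot N=-\kappa\langle(b^\dagger b)^2\rangle-\kappa d^2N\leq-\kappa N~,
\end{equation}
so that $V=1+2N$ tends to one from any initial state.

A weak force turns this vacuum into a mixture of coherent states with amplitudes of order
$F/\kappa$. The last term of Eq.~(\ref{b}) is then of third order, and the response rate
is $\lambda=\kappa(1+2d^2)/2$. Without a force, the clicks form a Poisson process of rate
$\kappa d^2$. They move $\tilde a$ by independent steps of zero mean and mean square
$g^2+\nu$. Hence $D=2\kappa d^2(g^2+\nu)=\kappa(1+4\nu d^2)/2$, and
\begin{equation}\label{any}
V=1~,\qquad \eta^{-1/2}=\frac{1+4\nu d^2}{1+2d^2}\;
\xrightarrow[d\to0]{}\;1~.
\end{equation}
The detection efficiency enters only through $\nu$, whose weight vanishes with $d$. We have
treated the three actions as instantaneous. If they last a time $T_b$, they occupy a
fraction of at most $\kappa d^2T_b$ of the record. The signal lost and the error
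accumulated during them therefore also vanish as $d\to0$. Both limits of an ideal
position measurement are thus approached for any $\epsilon>0$.

The interferometer serves only to cancel the cubic friction. If it is omitted ($z=0$),
Eq.~(\ref{at}) reduces to $\kappa gd\langle b\rangle$. The choice $g=(1+2d^2)/2d$ then
gives $d\langle a\rangle/dt=F-\kappa\langle b^\dagger b^2\rangle$ and
$\eta^{-1/2}=1+2d^2$. For weak signals this simpler version has $V=1$ and $\eta=0.83$
already at $d^2=0.05$.

We next apply the monitors to phase locking. In the first scheme we hold the estimate on a
reference oscillation and shift the ion by $-gs$ after each click, with a pulse on a trap
electrode as in feedback cooling~\cite{Bushev06}. The errors $u,v$ become the physical
deviations from the reference, and Eqs.~(\ref{m1})--(\ref{law}) are unchanged. At the
51~nm excursion of Ref.~\cite{Bushev13}, the locked component carries a fraction
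$1-V(6/51)^2$ of the energy. This is 97\% for $\epsilon=1\%$, compared with the 1/8
obtained there by acting on the trap frequency alone.

The lock can be tightened by favoring the phase quadrature $v$. We probe it at the rate
$\kappa$, and probe $u$ at the lower rate $\mu\kappa$. For each probe we set $g=d$ equal to
the stationary r.m.s.\ value of its own error. Equations~(\ref{m2}) and (\ref{m3}) then
give
\begin{equation}\label{lock}
\langle v^2\rangle^2=Z+2\mu~,\qquad\mu\langle u^2\rangle^2=Z+2~,
\end{equation}
with $Z=r^2(\langle v^2\rangle+\mu\langle u^2\rangle)$. The resulting equation
$Z=r^2[\sqrt{Z+2\mu}+\sqrt{\mu(Z+2)}]$ has one positive root, which tends to $r^4$ as
$\mu\to0$. The state is stable, because the linear equations for the two variances have
positive cross couplings, positive sources and a positive stationary solution. The
amplitude noise thus stays finite while $\langle v^2\rangle$ approaches $r^2$. For
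$\epsilon>0.5\%$ the motion of the ion itself, integrated over all frequencies, can be
held below the SQL in this quadrature.

For $\mu=0$ the lock can also be solved at arbitrary pulse strength $q$. Let
$\chi=\overline{\cos2q\zeta}$, where $\zeta$ is the recoil of a click along $v$, and choose
$g=d$ with $\cos2qd=\chi$. By Eq.~(\ref{U}) the click probability is $\sin^2[q(v+sd)]$. One
cycle therefore changes $C=\cos2qv$ by
\begin{align}
\Delta\langle C\rangle
&=\overline{\big\langle\sin^2[q(v+sd)]\,\{\chi\cos[2q(v-sd)]-C\}\big\rangle}\nonumber\\
&=\tfrac12(1-\chi^2)\big\langle\chi(1-C^2)-C(1-\chi C)\big\rangle\nonumber\\
&=\tfrac12(1-\chi^2)(\chi-\langle C\rangle)~.\label{finite}
\end{align}
Thus $\langle C\rangle\to\chi$ and $\langle\sin^2qv\rangle/q^2\to(1-\chi)/2q^2\leq r^2$.
Modulo the fringe period $\pi/q$, the lock is as tight as the recoil of a single click.

Back-action evading detection of the scattered light~\cite{Braginsky} could also squeeze
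the lock, but only with $\langle u^2\rangle\langle v^2\rangle\geq1/\eta$. The second
scheme removes this excess. Its derivation uses only $[b,b^\dagger]=1$, so it also holds
for $b=(e^{-\sigma}u+ie^{\sigma}v)/2$, with $\tilde a$ and $F$ scaled accordingly.
Equation~(\ref{N}) then gives $\langle v^2\rangle=e^{-2\sigma}$ and
$\langle u^2\rangle=e^{2\sigma}$ for any $\epsilon>0$. This is the dark squeezed state of
Refs.~\cite{Cirac,Kienzler}, here accompanied by a running record of the forces on the
ion. To lock it, one prepares the ion on the reference after each click.

Technical noise is easily included. Suppose the trap heats at a rate $\dot n$, and each
probe of the first scheme has false clicks at a rate $\beta\kappa$, each charged with the
full recoil. Then $y=V+d^2+\beta$, the back-action $4\kappa$ becomes $4\kappa+2\dot n$,
and the steps of Eq.~(\ref{chain}) give
\begin{equation}\label{tech}
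V^2-rV\sqrt{2(V+\beta)}=1+\dot n/2\kappa~.
\end{equation}
As an example, $\epsilon=3\%$ requires $d=2.1$ and $g=1.0$. A 25~$\mu$s pulse at a Rabi
frequency of $2\pi\times100$~kHz gives $q^2\approx0.03$, and a 10~$\mu$s read-out suffices
at $2\times10^7$ scattered photons per second. A 50~$\mu$s cycle then yields
$\kappa\approx300$~s$^{-1}$ and $\lambda\approx2\pi\times200$~Hz, similar to the response
rate $\gamma/2$ in Ref.~\cite{Bushev13}. A heating rate of 10~s$^{-1}$~\cite{Cerchiari}
changes the right side of Eq.~(\ref{tech}) by less than 2\%. This estimate omits
corrections in the click probability per cycle, here 0.17, and cycle slips at errors
beyond $\pi/2q\approx9$. Photons scattered during switching and optical pumping add to
$1/\epsilon$ in Eq.~(\ref{r}).

In the second scheme, heating gives $V\leq1+2\dot n/\kappa$ by Eq.~(\ref{N}). The added
noise stays close to Eq.~(\ref{any}) only while clicks from heating and background are
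rare compared with $\kappa d^2$, which sets a practical lower limit on $d$. This scheme
matches an ideal measurement in its mean motion and noise spectrum, but not in higher
moments, since its back-action arrives in rare large steps. In both schemes the read-out
time grows as $1/\epsilon$, so the detection efficiency still limits the bandwidth.

In conclusion, we have shown that lost fluorescence need not limit the resolution with
which a single ion is monitored. A dark-fringe probe alone replaces the $\eta^{-1/4}$ law
of scattered light by Eq.~(\ref{law}), in which only the recoil per detected photon
appears. With recooling after rare bright events, the real-time error approaches
$\Delta x_{SQL}$ and the quantum efficiency approaches one at any detection efficiency.
The phase of the motion can be locked below the SQL over the full bandwidth. These results
are theoretical, and they require neither a cavity nor a second ion. They should carry
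over to other trapped atoms with resolved sidebands and a long-lived dark state.

\begin{thebibliography}{99}
\bibitem{Braginsky} V.~B. Braginsky and F.~Ya. Khalili, \emph{Quantum Measurement}
(Cambridge University Press, 1992).
\bibitem{WisemanBook} H.~M. Wiseman and G.~J. Milburn, \emph{Quantum Measurement and
Control} (Cambridge University Press, 2010).
\bibitem{Rossi} M. Rossi \emph{et al.}, Nature \textbf{563}, 53 (2018).
\bibitem{Magrini} L. Magrini \emph{et al.}, Nature \textbf{595}, 373 (2021).
\bibitem{Bushev13} P. Bushev \emph{et al.}, Phys. Rev. Lett. \textbf{110}, 133602 (2013);
arXiv:1202.2307.
\bibitem{Cerchiari} G. Cerchiari \emph{et al.}, Phys. Rev. Lett. \textbf{127}, 063603
(2021); arXiv:2009.14098.
\bibitem{Dang} H. Dang, S. Luff, M. Fischer, M. Sondermann, and G. Leuchs,
arXiv:2512.16368.
\bibitem{Burd} S.~C. Burd \emph{et al.}, Science \textbf{364}, 1163 (2019).
\bibitem{Wolf} F. Wolf \emph{et al.}, Nat. Commun. \textbf{10}, 2929 (2019).
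\bibitem{Doherty} A.~C. Doherty and K. Jacobs, Phys. Rev. A \textbf{60}, 2700 (1999).
\bibitem{Sabbagh} R. Sabbagh, O. Movilla Miangolarra, A.~N. Jordan, and T.~T. Georgiou,
arXiv:2611.00410.
\bibitem{Roda} E. Roda-Salichs, J. Ko{\l}ody\'nski, and J. Calsamiglia, arXiv:2612.37266.
\bibitem{Ilias} T. Ilias, D. Yang, S.~F. Huelga, and M.~B. Plenio, arXiv:2304.02050.
\bibitem{Hou} P.-Y. Hou \emph{et al.}, arXiv:2205.14841.
\bibitem{Fluhmann} C. Fl\"uhmann, V. Negnevitsky, M. Marinelli, and J.~P. Home, Phys. Rev.
X \textbf{8}, 021001 (2018).
\bibitem{deNeeve} B. de Neeve \emph{et al.}, arXiv:2408.16128.
\bibitem{Eschner} J. Eschner, B. Appasamy, and P.~E. Toschek, Phys. Rev. Lett.
\textbf{74}, 2435 (1995).
\bibitem{Kennedy} R.~S. Kennedy, MIT Res. Lab. Electron. Quart. Prog. Rep. \textbf{108},
219 (1973).
\bibitem{Balzarotti} F. Balzarotti \emph{et al.}, Science \textbf{355}, 606 (2017).
\bibitem{Tebbenjohanns} F. Tebbenjohanns, M. Frimmer, and L. Novotny, Phys. Rev. A
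\textbf{100}, 043821 (2019).
\bibitem{Leibfried} D. Leibfried, R. Blatt, C. Monroe, and D. Wineland, Rev. Mod. Phys.
\textbf{75}, 281 (2003).
\bibitem{Arnold} K.~J. Arnold \emph{et al.}, Phys. Rev. A \textbf{100}, 032503 (2019).
\bibitem{Wiseman95} H.~M. Wiseman, Phys. Rev. A \textbf{51}, 2459 (1995).
\bibitem{Bushev06} P. Bushev \emph{et al.}, Phys. Rev. Lett. \textbf{96}, 043003 (2006).
\bibitem{Cirac} J.~I. Cirac, A.~S. Parkins, R. Blatt, and P. Zoller, Phys. Rev. Lett.
\textbf{70}, 556 (1993).
\bibitem{Kienzler} D. Kienzler \emph{et al.}, Science \textbf{347}, 53 (2015).
\end{thebibliography}

\end{document}
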